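\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\ep{\varepsilon}
\def\pset{\mathcal{P}}
\def\rrule{\mathcal{R}}
\def\id{\operatorname{id}}
\def\supp{\operatorname{supp}}
\def\Tinf{T^{(\infty)}}
\def\psiinf{\psi^{(\infty)}}
\newcommand{\thick}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Fractal dual and cubical realizations]{Fractal dual and cubical realizations of substitution tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every self-affine tiling of the plane by disks with finite local complexity has, once its tiles are collared, a recurrent pair satisfying the injectivity conditions of Frank, Webster and Whittaker, together with a border-forcing fractal realization. This settles their conjecture, and an example shows that collaring cannot be omitted. We need neither primitivity nor any restriction on how tiles meet, and the pinwheel tiling is included. For repetitive tilings we determine exactly when the combinatorial dual can be drawn as a substitution tiling. We then prove that every pseudo-self-affine tiling of $\R^d$ is mutually locally derivable to a border-forcing self-affine tiling that is the image of the tiling by unit cubes under a homeomorphism of $\R^d$. In particular, the tiles can be taken to be balls in every dimension.
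\end{abstract}

\maketitle

\section{Introduction}

A substitution tiling is built from finitely many shapes by a rule that inflates each shape and cuts the result into copies of the original shapes. One may cut up and regroup the tiles by a reversible local rule without changing the tiling space, and the new tiles can be much better behaved than the old ones. The difficulty is to do this so that the new tiling still obeys a substitution rule. This paper is about the shapes and adjacency patterns that can be obtained in this way.

\subsection{Overview of the field.}
Priebe and Solomyak \cite{PS} proved, by redrawing tile boundaries infinitely often, that every pseudo-self-similar tiling of the plane is mutually locally derivable (MLD) to a self-similar tiling by disks. Rand \cite{Rand} extended this to tilings with infinitely many tile orientations. Solomyak \cite{Sol} treated repetitive pseudo-self-affine tilings of $\R^d$, but his tiles need not be connected, and he left open whether they can be made connected or homeomorphic to balls. All of these results replace the expansion by a power. Self-affine balls have been constructed for particular families of matrices, for instance in \cite{CT,DLN}. In dynamics, the closest results are the invariant cell structures of Farrell and Jones for iterates of expanding maps of surfaces and branched surfaces \cite{FJ1} and near hyperbolic sets \cite{FJ2}, and the invariant curves of Bonk and Meyer \cite{BM}.

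Frank, Webster and Whittaker \cite{FWW} brought the combinatorics of the new tiling under control. They draw a tree in each prototile and look for a copy of it in the subdivided prototile. Such a \emph{recurrent pair} can be iterated, and in good cases the limit is a self-similar tiling that is dual or nearly dual to the original and forces its border. These tilings are used to compute cohomology \cite{FWW} and to build spectral triples \cite{MW}. The main theorem of \cite{FWW}, Theorem 6.6,\footnote{Numbered references to \cite{FWW} follow the arXiv version.} produces a recurrent pair satisfying four \emph{injectivity conditions} when the tiling is primitive and any two tiles share at most one edge. The authors conjecture that finite local complexity alone suffices, expect an extension to the pinwheel tiling, and ask which substitution tilings have a dual that is again a substitution tiling.

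\subsection{Results.}
Our first result, Theorem \ref{thm:existence}, proves the conjecture for every self-affine tiling of the plane whose prototiles have finitely many vertices in the sense of \cite{FWW}. This can always be arranged by collaring, which changes only the labels of the tiles. Some such step is unavoidable: Section \ref{ex:rows} gives a primitive self-similar tiling with finite local complexity whose given prototiles carry no recurrent pair that induces a tiling. The theorem allows nonprimitive substitutions, affine expansions, and tiles in infinitely many orientations.

Our second result, Theorem \ref{thm:dual} with Corollary \ref{cor:dual}, answers the question about duals for repetitive tilings. Let $k$ be the largest number of edges of a tile. The dual has a self-affine realization if and only if some tile starts $k$ otherwise disjoint chains of tiles that reach arbitrarily far. This can be checked on patches of an explicit size. The criterion also shows that convexity of the tiles is not sufficient, so that \cite[Theorem 6.9]{FWW} needs an additional hypothesis; see Section \ref{ex:convex}.

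Our third result, Theorem \ref{thm:cubes}, gives fractal realizations in every dimension. Every pseudo-self-affine tiling of $\R^d$ with expansion $\phi$ is MLD to a border-forcing self-affine tiling with expansion $\phi^N$ whose tiles are topological cubes, fitting together exactly as the unit cubes of $\Z^d$ do. This answers Solomyak's question. The admissible exponents $N$ depend only on $\phi$, and Section \ref{ex:power} shows that the theorem is false with $N=1$. We do not know whether $N=1$ is possible if one asks only for balls, and we do not treat infinitely many orientations when $d\ge3$.

\subsection{Methodology.}
In each construction we move a coarse skeleton into a much finer one, iterate, and show that the limit is injective. This scheme is the one used in \cite{PS,FJ1,FWW}; what has to be supplied is the move. In the plane we find it with Menger's theorem, which also explains the obstruction for duals. In $\R^d$ we start from a locally derived grid, obtained by the rational approximation idea of Sadun and Williams \cite{SW}. We replace its coordinates by those of the finer grid one at a time, in an order given by Gaussian elimination. Each replacement is an explicit homeomorphism of bounded distortion, so their composite is expanding and Shub's conjugacy argument \cite{Shub} applies.

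\subsection{Organization of the paper.}
Section \ref{sec:defs} contains the definitions. Section \ref{sec:comb} sets up the combinatorics of planar tilings, and Section \ref{sec:limit} passes from a recurrent pair to a fractal tiling. The planar theorems are proved in Section \ref{sec:exist}. Section \ref{sec:cubes}, which depends only on Section \ref{sec:defs}, treats arbitrary dimension. The three examples are in Appendix \ref{sec:examples}.

\section{Tiling definitions}\label{sec:defs}

A \emph{tile} in $\R^d$ is a labelled compact set that is the closure of its interior. We use the same symbol for a tile and its underlying set. A \emph{tiling} $T$ is a family of translates of finitely many \emph{prototiles} $p\in\pset$ that cover $\R^d$ and have disjoint interiors. A \emph{patch} is a finite set of tiles of $T$, and its union is its \emph{support}. We write $[K]^T$ for the set of tiles that meet $K$. Every tiling is assumed to have \emph{finite local complexity}: for each $R$ there are finitely many patches $[B_R(x)]^T$ up to translation. A tiling is \emph{repetitive} if the copies of each patch are relatively dense.

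\begin{definition}
Write $x\approx_R y$ if $[B_R(x)]^T-x=[B_R(y)]^T-y$. A tiling $T'$ is \emph{locally derivable} from $T$ if, for some $R$, the relation $x\approx_R y$ implies $[x]^{T'}-x=[y]^{T'}-y$. Two tilings are \emph{MLD} if each is locally derivable from the other.
\end{definition}

\begin{definition}
Let $\phi$ be a linear map all of whose eigenvalues have modulus greater than one. A tiling $T$ is \emph{self-affine} with expansion $\phi$ if, for each $t\in T$, the set $\phi t$ is the support of a patch $\omega(t)$, and $\omega(t+v)=\omega(t)+\phi v$ whenever $t,t+v\in T$. It is \emph{self-similar} if in addition $\phi$ is a similarity. It \emph{forces the border} if, for some $n$, we have $[\phi^n(t+v)]^T=[\phi^nt]^T+\phi^nv$ whenever $t,t+v\in T$. A tiling $T$ is \emph{pseudo-self-affine} if it is locally derivable from $\phi T$.
\end{definition}

Self-affine tilings are pseudo-self-affine. We do not build repetitivity into either notion.

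\emph{Conventions in the plane.} In Sections \ref{sec:comb}--\ref{sec:exist} we take $d=2$, the tiles are closed topological disks, and $T$ is self-affine. In those sections translations may be replaced, in all definitions, by the group of all isometries or of all orientation-preserving isometries. We then require that $\phi$ be a similarity and that no nontrivial motion fix a labelled prototile of $T$, and the substitution satisfies $\omega(gt)=\phi g\phi^{-1}\omega(t)$. The pinwheel tiling is of this kind. In every case each tile is $t=g_tp$ for a unique prototile $p$ and motion $g_t$.

\section{The combinatorics of planar tilings}\label{sec:comb}

In this section we recall the graphs used in \cite{FWW} and study systems of disjoint paths in them.

\subsection{Vertices and edges}
The union $\partial T$ of the tile boundaries is a locally finite graph. Its \emph{natural vertices} are the points lying in at least three tiles. Identify $a\in\partial p$ with $b\in\partial q$ whenever $g_ta=g_{t'}b$ for tiles $t=g_tp$ and $t'=g_{t'}q$ of $T$. A set of points on the prototile boundaries is \emph{$T$-consistent} if it is closed under these identifications. The \emph{vertex set} is the smallest $T$-consistent set containing $g_t^{-1}v$ for every tile $t$ and natural vertex $v\in t$.

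The vertex set may be infinite. To \emph{collar} $T$ is to add the patch $g_t^{-1}[t]^T$ to the label of each tile $t$, as in \cite{AP}. The collared tiling is MLD to $T$ and self-affine with the same expansion. Its labels determine the natural vertices of each tile, so its vertex set is finite.

From now on the vertex set is assumed finite. It cuts the boundaries of prototiles and tiles into \emph{edges}, and the identifications carry edges isometrically onto edges. An isometry of an arc onto itself that fixes the endpoints is the identity, since otherwise some orbit would converge while its consecutive points stayed a fixed positive distance apart. Thus a chain of identifications can act nontrivially on an edge only as a unique involution reversing it. This never happens for translations. When it does happen we add the fixed point of the involution to the vertex set. After this, no two interior points of one edge are identified.

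\subsection{Quasi-dual graphs}

\begin{definition}\label{def:quasi}
A \emph{quasi-dual graph} $G$ consists of a finite tree $G_p\subset p$ for each prototile $p$, such that:
\begin{enumerate}[(i)]
\item $G_p\cap\partial p$ is the set of leaves of $G_p$, called \emph{boundary vertices};
\item the boundary vertices form a $T$-consistent set, with exactly one on each edge of $p$, lying in the interior of that edge;
\item the remaining \emph{interior vertices} have degree at least three, except that when $p$ has only two edges we mark one interior vertex of degree two on the arc $G_p$.
\end{enumerate}
The graph is \emph{dual} if each $G_p$ has a single interior vertex, and \emph{trivalent} if all degrees are at most three.
\end{definition}

Both kinds exist, by the Schoenflies theorem. Put $G_t=g_tG_p$ and $\Gamma_G=\bigcup_{t\in T}G_t$. The graph $\Gamma_G$ is the boundary of a tiling $T_G$ that is MLD to $T$ \cite[Proposition 3.9]{FWW}. There is one tile $t_v$ for each vertex $v$ of $T$. It is bounded by the paths in the trees $G_t$, $t\ni v$, that join the boundary vertices on the two edges of $t$ at $v$. It lies in the interior of $\supp[v]^T$, and it is labelled by the patch $[v]^T$ marked at $v$. If $G$ is dual then $T_G$ is the combinatorial dual of $T$.

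The tiles of $\phi^{-N}T$ are called \emph{$N$-subtiles}. They subdivide each prototile $p$, and their diameters tend to zero uniformly as $N\to\infty$. Each $N$-subtile $s$ carries a rescaled tree $G_s$. We write $\rrule^N(G)_p$ for the union of these trees over the $N$-subtiles of $p$. The points of this graph on $\partial p$ are its leaves, and as $p$ varies they form a $T$-consistent set.

For a set $K$ let $\thick K$ be the union of the trees $G_t$ with $t\in[K]^T$.

\begin{lemma}\label{lem:thick}
The graph $\thick K$ contains $K\cap\Gamma_G$, and it meets $\thick{K'}$ if $K$ meets $K'$. If $K$ is connected, then any two tiles meeting $K$ are joined by a chain of such tiles in which consecutive members share an edge; hence $\thick K$ is connected. The same holds for $K\subset p$, with the $N$-subtiles of $p$ in place of the tiles of $T$.
\end{lemma}

\begin{proof}
The first sentence is immediate. The tiles containing a given point can be listed so that consecutive ones share an edge. The same is true of the subtiles of $p$ containing a given point, because $\partial p$ is a Jordan curve. So if the tiles meeting $K$ fell into two families with no edge shared between them, the two families would partition $K$ into disjoint relatively closed sets.
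\end{proof}

\subsection{Fans and hubs}
A \emph{$k$-fan} at a vertex $w$ of a graph is a set of $k$ paths that start at $w$ and are otherwise disjoint. We use the following form of Menger's theorem \cite[Section 3.3]{Diestel}: if $Y$ is a set of vertices of a finite graph, $w\notin Y$, and no set of fewer than $k$ vertices other than $w$ meets every path from $w$ to $Y$, then there is a $k$-fan at $w$ whose paths end in $Y$.

\begin{lemma}\label{lem:web}
Suppose a finite graph contains a $k$-fan at $w\notin Y$, $k$ disjoint connected subgraphs called rings, and $k$ disjoint connected subgraphs called spokes. Suppose every spoke meets $Y$, and every ring meets every spoke and every path of the fan. Then there is a $k$-fan at $w$ whose paths end in $Y$.
\end{lemma}

\begin{proof}
A set of fewer than $k$ vertices other than $w$ misses one path, one ring and one spoke. Their union connects $w$ to $Y$.
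\end{proof}

\begin{definition}
A fan in $\Gamma_G$ has \emph{radius} $r$ if each of its paths ends at distance at least $r$ from its starting point. A vertex of $\Gamma_G$ is a \emph{$k$-hub} if it has $k$-fans of every radius.
\end{definition}

\begin{lemma}\label{lem:hub}
Let $G$ be quasi-dual, let $k\ge3$, and let $\delta$ be the largest diameter of a tile of $T$.
\begin{enumerate}[(a)]
\item A vertex with a $k$-fan of radius $3k^2\delta$ is a $k$-hub.
\item The $3$-hubs of $\Gamma_G$ are relatively dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Around the vertex draw the circles of radii $3ik\delta$, $1\le i\le k$. Draw also $k$ long radial segments, equally spaced in angle, starting on the smallest circle. The circles are more than $2\delta$ apart, and so are the segments. Since $\thick K$ lies within $\delta$ of $K$, applying $\thick{\cdot}$ gives rings and spokes as in Lemma \ref{lem:web}, where $Y$ is the set of vertices beyond any prescribed distance.

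(b) Let $K$ and $K'$ be the horizontal and vertical segments of length $62\delta$ centred at a point $x$. Choose simple paths $P\subset\thick K$ and $P'\subset\thick{K'}$ whose ends are within $\delta$ of the ends of these segments. They stay within $\delta$ of the segments, so they cross. The first vertex $w$ of $P'$ on $P$ is within $2\delta$ of $x$. The two halves of $P$ and the initial part of $P'$ form a $3$-fan of radius $27\delta$ at $w$, and (a) applies.
\end{proof}

\section{Constructing fractal tilings from recurrent pairs}\label{sec:limit}

We next recall the limiting construction of \cite[Section 5]{FWW} and give a direct criterion for it to be injective.

\subsection{Recurrent pairs}
Two quasi-dual graphs form a \emph{recurrent pair} $(G,S)$ if $S\subset\rrule^N(G)$ for some $N$ and there are homeomorphisms $\psi_p\colon G_p\to S_p$ taking each boundary vertex to the boundary vertex on the same edge of $p$. We also ask that $\psi_p$ take vertices to vertices of $\rrule^N(G)_p$. The maps $\psi_p$ assemble to a map $\psi$ on $\Gamma_G$, and
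\[
f=\phi^N\psi\colon\Gamma_G\to\Gamma_G
\]
is continuous and injective and takes each edge onto a path of edges. Parameterize every edge of $G$ by $[0,1]$, so that all edges of $\Gamma_G$ have length one, and choose the $\psi_p$ so that $f$ has constant speed on each edge. With this convention the edges need not be polygonal.

The points $\phi^{-nN}f^n(x)$ and $\phi^{-(n+1)N}f^{n+1}(x)$ lie in a common $nN$-subtile. Hence
\[
\psiinf=\lim_{n\to\infty}\phi^{-nN}f^n
\]
exists and is continuous. It maps each $G_t$ into $t$, in a way that depends only on the prototile of $t$, and it satisfies
\begin{equation}\label{eq:conj}
\psiinf\circ f=\phi^N\circ\psiinf .
\end{equation}

For an edge $e$ of $G_p$, let $U(e)$ be the union of the $N$-subtiles of $p$ that meet $\psi_p(e)$. By \eqref{eq:conj}, $\psiinf(e)\subset U(e)$.

\begin{definition}
The recurrent pair is \emph{separated} if, for all edges $e,e'$ of each $G_p$:
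\begin{enumerate}
\item[(S1)] $U(e)\cap U(e')=\varnothing$ when $e\cap e'=\varnothing$;
\item[(S2)] $U(e)\cap\partial p$ is empty if $e$ has no boundary vertex, and otherwise lies in the interior of the edge of $p$ containing that vertex;
\item[(S3)] $\psi_p(e)$ consists of at least two edges of $\rrule^N(G)_p$.
\end{enumerate}
\end{definition}

\subsection{The limiting fractal tiling}

\begin{prop}\label{prop:limit}
If $(G,S)$ is separated, then $\psiinf$ is injective and $\psiinf(G)$ is a quasi-dual graph. The \emph{fractal realization} $\Tinf=T_{\psiinf(G)}$ is self-affine with expansion $\phi^N$, forces the border, and is MLD to $T$.
\end{prop}

\begin{proof}
Disjoint edges $e\subset G_t$ and $e'\subset G_{t'}$ have disjoint images under $\psiinf$. For $t=t'$ this is (S1). For $t\ne t'$, a common point of the images would lie on $\partial t\cap\partial t'$. By (S2), $e$ and $e'$ would then have their boundary vertices on the same edge of $T$, and so would meet.

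Let $x\ne y$. By (S3), $f$ multiplies lengths along edges by at least two, so for some $n$ the points $f^nx$ and $f^ny$ do not lie on a common edge. Suppose they lie on edges $e,e'$ with a common vertex $v$. The paths $f(e)$ and $f(e')$ meet only at $f(v)$. So either $f^{n+1}x$ and $f^{n+1}y$ lie on disjoint edges, or they lie on the first edges of these paths, at least twice as far from $f(v)$ as $f^nx$ and $f^ny$ were from $v$. The second alternative cannot persist. Thus some iterates of $x$ and $y$ lie on disjoint edges, and $\psiinf(x)\ne\psiinf(y)$ by \eqref{eq:conj}.

Now let $x$ lie on an edge $e$ of $G_t$ and suppose $\psiinf(x)\in\partial t$. By (S2), $e$ has a boundary vertex $b$. Let $e_1\subset G_{t_1}$ be an edge of $f(e)$ containing $f(x)$. The point $\psiinf(f(x))$ lies on $\phi^N\partial t$ and in $t_1\subset\phi^Nt$, hence on $\partial t_1$. By (S2) it is interior to an edge of $t_1$ containing a boundary vertex of $e_1$. The Jordan curve $\phi^N\partial t$ must contain this whole edge, so that boundary vertex is $f(b)$. Repeating the argument, $f^n(x)$ lies on an edge at $f^n(b)$ for every $n$, and the doubling of lengths forces $x=b$. Conversely, $b$ lies in two tiles, and therefore so does $\psiinf(b)$. Thus $\psiinf(G_p)$ meets $\partial p$ exactly in its leaves. These are $T$-consistent, and by (S2) there is one inside each edge. So $\psiinf(G)$ is quasi-dual and $\Tinf$ is MLD to $T$.

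By \eqref{eq:conj}, $\phi^N\partial\Tinf\subset\partial\Tinf$, so $\phi^Nt_v$ is a union of tiles $t_w$ of $\Tinf$. Each such $w$ is interior to $\phi^N\supp[v]^T$, so $[w]^T\subset\omega^N([v]^T)$. The subdivision of $\phi^Nt_v$, with its labels, is therefore determined by the label of $t_v$. Finally, $t_v$ is a compact subset of the interior of $\supp[v]^T$. For large $n$ it follows that $[w]^T\subset\omega^{nN}([v]^T)$ for every tile $t_w$ that meets $\phi^{nN}t_v$. This is border forcing.
\end{proof}

\section{The existence of fractal dual and quasi-dual tilings}\label{sec:exist}

We first show how to copy a quasi-dual graph into a fine subdivision. We then deduce the conjecture and the characterization of self-affine duals.

\subsection{Copying a graph into a subdivision}

\begin{lemma}\label{lem:approx}
Let $G$ and $G'$ be quasi-dual graphs and let $k\ge3$. Suppose all degrees in $G$ are at most $k$, and the $k$-hubs of $\Gamma_{G'}$ are relatively dense. Given $\ep>0$, for all large $N$ there are a quasi-dual graph $S\subset\rrule^N(G')$ and homeomorphisms $\psi_p\colon G_p\to S_p$ with the following properties. Each vertex moves by less than $\ep$, boundary vertices go to boundary vertices on the same edge of $p$, interior vertices go to interior vertices of subtile trees, and $\psi_p(e)$ lies within $\ep$ of $e$ for each edge $e$.
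\end{lemma}

\begin{proof}
In each class of identified prototile edges pick one edge, and on it a leaf $b'$ of $\rrule^N(G')$ nearest to the boundary vertex $b$ of $G$. Carry $b'$ to the other edges of the class by the identifications. This gives a $T$-consistent set with one point on each edge, and $b'\to b$ as $N\to\infty$. These points will be the boundary vertices of $S$, so we may now treat each prototile $p$ separately.

By the Schoenflies theorem we may assume that $p$ is a round disk and $G_p$ is polygonal. By uniform continuity, after this change of coordinates the $N$-subtiles still become uniformly small, and the rescaled hubs still become dense. We use $\thick{\cdot}$ for the graph $\rrule^N(G')_p$. Given finitely many disjoint compact sets, their thickenings $\thick{\cdot}$ are disjoint for large $N$.

Take a small $\rho>0$ such that the closed disks $\Delta_v$ of radius $\rho$ about the interior vertices $v$ are disjoint, miss $\partial p$, and meet $G_p$ in radii. For an edge $e$, let $K_e$ be $e$ with the interiors of these disks removed. If $e$ has a boundary vertex $b$, add to $K_e$ the arc of $\partial p$ of length $\rho$ centred at $b$; it contains $b'$ for large $N$. The sets $K_e$ are compact, connected and disjoint. The set $K_e\cap\Delta_v$ is a single point $y_{e,v}$ if $v\in e$, and is empty otherwise.

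If $e$ joins interior vertices $v$ and $v'$, let $P_e$ be a shortest path in $\thick{K_e}$ from $\thick{\Delta_v}$ to $\thick{\Delta_{v'}}$. If $e$ joins $v$ to $b$, let $P_e$ be a shortest path in $\thick{K_e}$ from $\thick{\Delta_v}$ to $b'$. For large $N$ these paths are disjoint, and $P_e$ meets $\thick{\Delta_v}$, for $v\in e$, only in an endpoint $x_{e,v}$. It misses the thickenings of the other disks. Moreover $x_{e,v}\to y_{e,v}$ as $N\to\infty$.

Fix $v$, of degree $j\le k$. We apply Lemma \ref{lem:web} inside $\thick{\Delta_v}$, with $Y$ the set of the $j$ vertices $x_{e,v}$. For the rings, thicken $j$ circles about $v$ with fixed radii between $\rho/3$ and $2\rho/3$. For the spokes, note that $x_{e,v}$ lies on the tree of a subtile that contains a point $y'\in\Delta_v$. Join $y'$ by a segment to the point of $e$ on the radius at distance $\rho/4$ from $v$, and thicken this segment. As $N\to\infty$ the $j$ segments converge to disjoint radial segments, so for large $N$ the spokes are disjoint and meet every ring. Finally, there is a rescaled $k$-hub $w$ within $\rho/4$ of $v$. Stop $j$ of its paths at their first vertices farther than $2\rho/3$ from $v$. They lie in $\thick{\Delta_v}$ and meet every ring.

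Lemma \ref{lem:web} gives a $j$-fan in $\thick{\Delta_v}$ from $w$ to the vertices $x_{e,v}$. These fans and the paths $P_e$ form a copy $S_p$ of $G_p$, with $w$ in the place of $v$. It meets $\partial p$ only at the points $b'$, since all points of $\rrule^N(G')_p$ on $\partial p$ are leaves. The estimates hold when $\rho$ is small and $N$ is large.
\end{proof}

\begin{prop}\label{prop:pair}
Let $G$ be quasi-dual, with all degrees at most $k$, where $k\ge3$. Suppose the $k$-hubs of $\Gamma_G$ are relatively dense, as is always the case for $k=3$. Then for all large $N$ there is a separated recurrent pair $(G,S)$ with $S\subset\rrule^N(G)$. The graph $\psiinf(G)$ can be made arbitrarily close to $G$.
\end{prop}

\begin{proof}
The assertion about $k=3$ is Lemma \ref{lem:hub}(b). Apply Lemma \ref{lem:approx} with $G'=G$, taking $N$ so large that subtiles have diameter less than $\ep$. Then $U(e)$ lies within $2\ep$ of $e$, which gives (S1) and (S2) for small $\ep$. The ends of $\psi_p(e)$ are then too far apart to lie in one subtile, which gives (S3). The last claim follows from $\psiinf(e)\subset U(e)$.
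\end{proof}

\subsection{Existence of recurrent pairs satisfying the injectivity conditions}
Let $S$ be quasi-dual and $L\in\N$. For an edge $e$ of $S_p$, let $[e]$ be the set of $L$-subtiles of $p$ that meet $e$. The \emph{injectivity conditions for $L$-subtiles} \cite[Definition 6.1]{FWW} ask the following of all edges $e\ne e'$ of each $S_p$.
\begin{enumerate}
\item[(I1)] If $e$ and $e'$ have no common vertex, then $[e]\cap[e']=\varnothing$.
\item[(I2)] If they have a common vertex $v$, then $[e]\cap[e']$ is a single subtile. It is the only subtile containing $v$, and it misses $\partial p$.
\item[(I3)] No member of $[e]$ contains a vertex of $p$.
\item[(I4)] The set $\supp[e]\cap\partial p$ is connected if $e$ has a boundary vertex, and empty otherwise.
\end{enumerate}
Here the marked point of Definition \ref{def:quasi}(iii) counts as a vertex. One says that $S$ \emph{satisfies the injectivity conditions} if they hold for some $L$.

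\begin{thm}\label{thm:existence}
Let $T$ be a self-affine tiling of the plane with expansion $\phi$ and finite vertex set, for example the collaring of any self-affine tiling of the plane. There is a quasi-dual graph $G$ such that, for every large $N$, there is a recurrent pair $(G,S)$ with $S\subset\rrule^N(G)$ for which $S$ satisfies the injectivity conditions and $\psiinf$ is injective. Its fractal realization is self-affine with expansion $\phi^N$, forces the border, and is MLD to $T$. Moreover, $T$ has infinitely many distinct border-forcing fractal realizations.
\end{thm}

The graph $G$ is provided by the next lemma.

\begin{lemma}\label{lem:start}
There is a trivalent quasi-dual graph $G$ that satisfies the injectivity conditions.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:approx}, with $k=3$ and $\ep$ small, to copy a trivalent graph into $\rrule^L(G')$, where $G'$ is a dual graph and $L$ is large. Call the copy $G$. A subtile that meets $G$ has its central vertex on $G$, and it meets only those edges of $G$ that contain this vertex. Together with the smallness of $\ep$ and of the subtiles, this gives (I1)--(I3). It also gives (I4) except for connectedness: if $e$ has a boundary vertex on the edge $a$ of $p$, we know only that $U=\supp[e]$ meets $\partial p$ inside the interior of $a$. We fill the gaps by redrawing $e$.

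Let $v$ be the interior vertex of $e$, and let $J\subset a$ be the smallest arc containing $U\cap\partial p$. For a component $I$ of $J\setminus U$, let $O_I$ be the component of $p\setminus U$ containing $I$. Since $U$ is connected and contains both ends of $I$, we have $O_I\cap\partial p=I$. Call the subtiles that meet $O_I$ the \emph{pocket} of $I$. Their interiors lie in $O_I$. They cover $I$, and they meet $\partial p$ only in $J$.

Every component of $G_p\setminus U$ contains a boundary vertex outside $a$, and so misses $O_I$. Hence no subtile of a pocket meets $G_p$. It follows that $O_I$ is a component of the complement in $p$ of all the subtiles meeting $G_p$. In particular, different gaps have disjoint pockets, even when they belong to different edges of $G_p$.

Let $Q$ consist of the pockets of $e$ and the members of $[e]$ other than the one containing $v$. Any two members of $Q$ are joined by a chain in $Q$ in which consecutive subtiles share an edge. This is clear along $e$, and it holds within a pocket by Lemma \ref{lem:thick}. Turning about an end of $I$ leads from the pocket to a member of $[e]$ that touches $\partial p$, which is not the one containing $v$. Thus the interior of $\supp Q$ is connected. Move $e$ by a compactly supported homeomorphism of this open set so that it enters every member of $Q$. The effect is to add the pockets to $[e]$, so now $\supp[e]\cap\partial p=J$. Doing this for all edges with a boundary vertex gives (I4) and preserves (I1)--(I3).
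\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Take $G$ from Lemma \ref{lem:start}, satisfying the conditions for $L$-subtiles, and take $S$ from Proposition \ref{prop:pair}. Proposition \ref{prop:limit} gives the assertions about $\psiinf$ and the realization. There are infinitely many realizations because Proposition \ref{prop:pair} provides one arbitrarily close to every trivalent graph.

It remains to check that $S$ satisfies the injectivity conditions for $(N+L)$-subtiles. Condition (I3) follows from (S2). Let $r$ be an $(N+L)$-subtile, lying in the $N$-subtile $s$. If $r$ meets an edge $e$ of $S_p$, then it meets an edge $e_1$ of $G_s$ that is contained in $e$. If $r$ meets two edges of $S_p$, it therefore meets two edges of $G_s$. By (I1) and (I2) for $G$, it is then the subtile containing their common vertex, which is the common vertex of the two edges of $S_p$. This subtile misses $\partial s$, and we obtain (I1) and (I2).

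Suppose that $r$ meets both $e$ and $\partial p$. Then it meets $\partial s$. By (I3) and (I4) for $G$, the edge $e_1$ has a boundary vertex, and the $(N+L)$-subtiles of $s$ that meet $e_1$ intersect $\partial s$ in a connected set $J_1$. This set is interior to the edge of $s$ containing that boundary vertex. Since $J_1$ meets $\partial p$, this edge of $s$ lies in $\partial p$. So $e_1$ is the last edge of $e$, ending on $\partial p$, and $\supp[e]\cap\partial p=J_1$. This proves (I4).
\end{proof}

\subsection{Self-affine combinatorial dual tilings}

\begin{thm}\label{thm:dual}
Let $T$ be a repetitive self-affine tiling of the plane with finite vertex set. Let $G$ be a quasi-dual graph whose largest degree is $k$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\Gamma_G$ is homeomorphic to the boundary of a self-affine tiling by disks, with some expansion.
\item $\Gamma_G$ contains a $k$-fan of radius $3k^2\delta$, where $\delta$ is the largest diameter of a tile of $T$.
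\item For all large $N$ there is a separated recurrent pair $(G,S)$ with $S\subset\rrule^N(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $k\ge3$, by Lemma \ref{lem:hub}(b). If (ii) holds, then by repetitivity and Lemma \ref{lem:hub}(a) the $k$-hubs are relatively dense, and Proposition \ref{prop:pair} gives (iii). Proposition \ref{prop:limit} shows that (iii) implies (i).

Suppose $\Gamma_G$ is homeomorphic to $\partial T'$, where $T'$ is self-affine with expansion $\phi'$. Choose $k$ arcs in $\partial T'$ that start at a vertex of degree $k$ and are otherwise disjoint. Their images under $(\phi')^n$ are again such arcs in $\partial T'$, and their diameters tend to infinity with $n$. Since the tiles of $T'$ are uniformly bounded, the number of natural vertices on each arc tends to infinity. Carry the arcs over to $\Gamma_G$. A ball of radius $3k^2\delta$ contains a bounded number of vertices of $\Gamma_G$, so for large $n$ we obtain (ii).
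\end{proof}

Paths in the dual graph are chains of tiles in which consecutive tiles share an edge. With Lemma \ref{lem:hub}(a), the theorem therefore has the following consequence.

\begin{cor}\label{cor:dual}
Let $T$ be as in Theorem \ref{thm:dual}, and let $k$ be the largest number of edges of a tile. The combinatorial dual of $T$ has a self-affine realization if and only if some tile is the start of $k$ otherwise disjoint chains of tiles reaching arbitrarily far. In that case there is a border-forcing realization, MLD to $T$, with expansion $\phi^N$ for every large $N$.
\end{cor}

\section{Cubical realizations in every dimension}\label{sec:cubes}

In this section $d\ge2$, the motions are translations, and the tiles of $T$ need not be connected. Unmarked norms are Euclidean.

\begin{thm}\label{thm:cubes}
There is a constant $\gamma_d>0$, depending only on $d$, with the following property. Let $T$ be a pseudo-self-affine tiling of $\R^d$ with expansion $\phi$, and suppose $\|\phi^{-N}\|\le\gamma_d$. Then there is a homeomorphism $H$ of $\R^d$ such that the sets
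\[
H\big(n+[0,1]^d\big),\qquad n\in\Z^d,
\]
suitably labelled, form a self-affine tiling $T'$ with expansion $\phi^N$ that forces the border and is MLD to $T$. If $T$ is repetitive, then the substitution of $T'$ is primitive.
\end{thm}

We prove the theorem through three lemmas and a proposition. Since $T$ is also pseudo-self-affine with expansion $\phi^N$, we may assume $N=1$. We will have $\gamma_d\le1/2$.

\subsection{Locally derived grids}
A function $u$ on $\R^d$ is \emph{local} if there is an $R$ such that $x\approx_Ry$ implies $u(x)=u(y)$. If $x\approx_Ry$ and $|v|\le r\le R$, then $x+v\approx_{R-r}y+v$. By finite local complexity, for each $R$ some compact set meets every $\approx_R$-class. Hence continuous local functions are bounded. Since $\phi B_R(0)\supset B_{2R}(0)$ and $T$ is locally derivable from $\phi T$, there is an $R_1$ such that
\begin{equation}\label{eq:psa}
x\approx_Ry\quad\Longrightarrow\quad\phi x\approx_{2R-R_1}\phi y\qquad(R\ge R_1).
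\end{equation}

\begin{definition}
A \emph{chart} is a bi-Lipschitz $C^1$ diffeomorphism $X$ of $\R^d$ such that $X\bmod\Z^d$ is local. Its \emph{skeleton} $\Sigma_X$ is the set of points at which some coordinate of $X$ is an integer.
\end{definition}

If $X$ is a chart, then so are $X\circ\phi$ and every positive integer multiple of $X$. For each $r$ there is an $R$ such that
\begin{equation}\label{eq:chart}
x\approx_Ry\quad\Longrightarrow\quad X(y+v)-X(x+v)\text{ is a constant in }\Z^d\text{ for }|v|\le r.
\end{equation}
The following lemma is a smooth version of the construction in \cite{SW}.

\begin{lemma}\label{lem:chart}
For every $\eta\in(0,1)$ there are a chart $X$ and a number $m>0$ with $\|m^{-1}DX-I\|\le\eta$ everywhere.
\end{lemma}

\begin{proof}
Mark an interior point of each prototile, and let $\Lambda$ be the resulting set of marked points in $T$. The group generated by $\Lambda-\Lambda$ is generated by the differences of bounded length, and these are finite in number. So it has a finite basis $v_1,\dots,v_l$. Given $m$, define a homomorphism $\rho$ from this group to $\Z^d$ by rounding each $mv_i$ to a nearest integer vector. For each fixed $v$, the error $\rho(v)-mv$ is bounded independently of $m$.

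Let $\vartheta\ge0$ be a smooth compactly supported function, positive on a large ball, and put $\vartheta_a(x)=\vartheta(x-a)/\sum_{a'\in\Lambda}\vartheta(x-a')$. Fix $a_0\in\Lambda$ and define
\[
X(x)=\sum_{a\in\Lambda}\vartheta_a(x)\big(\rho(a-a_0)+m(x-a)\big).
\]
For any $b\in\Lambda$ this equals
\[
\rho(b-a_0)+m(x-b)+\sum_{a\in\Lambda}\vartheta_a(x)\big(\rho(a-b)-m(a-b)\big).
\]
Taking $b$ near $x$, we see that $X\bmod\Z^d$ is local. Only finitely many differences $a-b$ then occur, so $DX-mI$ is bounded independently of $m$. For large $m$ the estimate holds, and it makes $X$ a bi-Lipschitz diffeomorphism.
\end{proof}

\subsection{Changing one coordinate}
For charts $X$ and $Y$, write $X\prec Y$ if there is a homeomorphism $B$ of $\R^d$ such that $B-\id$ is local,
\[
B(\Sigma_X)\subset\Sigma_Y,\quad\text{and}\quad|Y(Bx)-Y(Bx')|\ge2\,|X(x)-X(x')|\ \text{ for all }x,x'.
\]
This relation is transitive, as one sees by composing the homeomorphisms.

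\begin{lemma}\label{lem:step}
For each $\kappa\ge1$ there is a positive integer $M=M(\kappa,d)$ with the following property. Suppose the charts $X$ and $Y$ differ in only one coordinate, so that, listing it first, $YX^{-1}(s,z)=(u(s,z),z)$ with $s\in\R$ and $z\in\R^{d-1}$. If
\[
|\partial_su|\ge1\qquad\text{and}\qquad\sum_j|\partial_{z_j}u|\le\kappa\,|\partial_su|
\]
everywhere, then $X\prec MY$.
\end{lemma}

\begin{proof}
Let $m=\lceil16\kappa\rceil$, and let $\widetilde X$ be $X$ with its $z$-coordinates multiplied by $m$. Then $\Sigma_X\subset\Sigma_{\widetilde X}$. We work in the coordinates $\widetilde X$ and keep the letters $s,z,u$, so that now
\begin{equation}\label{eq:flat}
|\partial_su|\ge1,\qquad\sum_j|\partial_{z_j}u|\le\tfrac1{16}|\partial_su|.
\end{equation}
Let $M$ be a multiple of $3m$, to be fixed at the end. In these coordinates $\Sigma_{MY}$ contains
\[
\Sigma'=\{u\in\tfrac1M\Z\}\cup\bigcup_j\{z_j\in\tfrac13\Z\}.
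\]
We construct a homeomorphism $B_0=W\circ V$ that carries the hyperplanes $\{s=c\}$ and $\{z_j=c\}$, $c\in\Z$, into $\Sigma'$. The map $V$ bends $\{s=c\}$ into terraces joined by ramps, and $W$ stands the ramps upright.

\emph{The map $W$.} Let $\beta$ be the $1$-periodic function equal to $s$ on $[-\frac14,\frac14]$ and to $\frac12-s$ on $[\frac14,\frac34]$. Let $\chi$ be the continuous $1$-periodic function that vanishes on $\Z$, equals $-\frac16$ on $[\frac14,\frac5{12}]$ and $\frac16$ on $[\frac7{12},\frac34]$, and is linear on the three remaining subintervals of $[0,1]$. Put
\[
W(s,z)=\big(s,\ (z_j+\beta(s)\chi(z_j))_j\big).
\]
Since $|\beta\chi'|\le\frac12$, this is a bi-Lipschitz homeomorphism with constants depending only on $d$. It preserves each hyperplane $\{z_j=c\}$, $c\in\Z$.

\emph{Terraces.} Along a line with direction $(1,\zeta)$, where $|\zeta|_\infty\le8$, each $z$-coordinate of $W$ changes at rate at most $\frac16+\frac32\cdot8<13$. By \eqref{eq:flat}, $u\circ W$ is strictly monotone on such a line, at a rate bounded away from zero. Hence each level set of $u\circ W$ is the graph $s=\sigma(z)$ of a function on $\R^{d-1}$ that is $\frac18$-Lipschitz for $|\cdot|_\infty$. For $c\in\Z$ and $n\in\Z^{d-1}$, let $\sigma_{c,n}$ be this function for the level $\lfloor Mu(c,n)\rfloor/M$. Since $W(s,n)=(s,n)$ and $|\partial_su|\ge1$, we have $|\sigma_{c,n}(n)-c|\le1/M\le\frac18$. Therefore
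\begin{equation}\label{eq:terrace}
|\sigma_{c,n}(z)-c|\le\tfrac14\qquad\text{when }|z-n|_\infty\le1.
\end{equation}
The map $W$ takes the graph of $\sigma_{c,n}$ into $\Sigma'$.

\emph{Ramps.} Put $\tau_{c,n}(z)=c+4-6|z-n|_\infty$. Suppose $s=\tau_{c,n}(z)$ and $|s-c|\le\frac14$. Then for some $j$,
\[
z_j-n_j=\pm\big(\tfrac23-\tfrac16(s-c)\big).
\]
The bracket lies in $[\frac58,\frac{17}{24}]$, so $\chi(z_j)=\pm\frac16$. Also $\beta(s)=s-c$. The $z_j$-coordinate of $W(s,z)$ is therefore $n_j\pm\frac23$, and $W(s,z)\in\Sigma'$.

\emph{The map $V$.} Define
\[
\theta_c(z)=\max_{n\in\Z^{d-1}}\ \min\{\sigma_{c,n}(z),\ \tau_{c,n}(z)\}.
\]
A term with $|z-n|_\infty>1$ is less than $c-2$. By \eqref{eq:terrace}, every other term is at most $c+\frac14$, and a term with $|z-n|_\infty\le\frac12$ is at least $c-\frac14$. Thus $|\theta_c-c|\le\frac14$, and $\theta_c$ is $6$-Lipschitz for $|\cdot|_\infty$. Each point of its graph lies on a terrace or a ramp, so $W$ takes the graph into $\Sigma'$. For $c\le s\le c+1$ put
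\[
V(s,z)=\big((c+1-s)\theta_c(z)+(s-c)\theta_{c+1}(z),\ z\big).
\]
The $s$-derivative of the first coordinate lies in $[\frac12,\frac32]$. So $V$ is also a bi-Lipschitz homeomorphism with constants depending only on $d$, and $B_0=W\circ V$ maps the integer hyperplanes into $\Sigma'$.

Let $B=\widetilde X^{-1}B_0\widetilde X$. Then $B(\Sigma_X)\subset\Sigma_{MY}$. The displacement $B_0(q)-q$ is bounded. It depends only on $q\bmod\Z^d$ and on the values of $u$ in a ball of fixed radius about $q$, and it is unchanged when an integer is added to $u$. By \eqref{eq:chart} for $\widetilde X$ and $Y$, the function $B-\id$ is local. Finally, by \eqref{eq:flat}, the Lipschitz constant of $\widetilde XY^{-1}$ is bounded in terms of $m$. Hence
\[
|Y(Bx)-Y(Bx')|\ge\ep\,|X(x)-X(x')|,
\]
where $\ep>0$ depends only on $\kappa$ and $d$, and not on $M$. Choose $M\ge2/\ep$.
\end{proof}

\subsection{Changing all coordinates}
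The order in which to change the coordinates is given by the next lemma.

\begin{lemma}\label{lem:pivot}
There are $C\ge1$ and $\eta\in(0,\frac12)$, depending only on $d$, such that the rows and the columns of any invertible $d\times d$ matrix $A$ can be reordered to make the following true. There are positive numbers $\mu_0=1,\mu_1,\dots,\mu_d$ with $\mu_k/\mu_{k-1}\ge1/(C\|A^{-1}\|)$ such that, whenever $\|E\|,\|E'\|\le2\eta$, the leading $k\times k$ minor of $(I+E)A(I+E')$ has modulus between $\mu_k/2$ and $2\mu_k$, and all its $k\times k$ minors have modulus at most $C\mu_k$.
\end{lemma}

\begin{proof}
Perform Gaussian elimination, always taking as pivot a remaining entry of largest modulus. After reordering, this gives $A=L\operatorname{diag}(a_1,\dots,a_d)\,U$, where $L$ and $U$ are unit lower and upper triangular with entries of modulus at most one, and $|a_{k+1}|\le2|a_k|$. Put $\mu_k=|a_1\cdots a_k|$, which is the modulus of the leading $k\times k$ minor. The inverse of the diagonal factor is $UA^{-1}L$, so $|a_k|^{-1}\le d^2\|A^{-1}\|$. The $k\times k$ minors of the diagonal factor are at most $2^{d^2}\mu_k$ in modulus. By the Cauchy--Binet formula, those of $A$ are $O(\mu_k)$, and multiplication by $I+E$ and $I+E'$ changes each of them by $O(\eta\mu_k)$. The implied constants depend only on $d$.
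\end{proof}

Fix these $C$ and $\eta$, let $M=M(2Cd,d)$ be given by Lemma \ref{lem:step}, and put
\[
\gamma_d=\frac1{4CM^d}.
\]

\begin{prop}\label{prop:expand}
If $\|\phi^{-1}\|\le\gamma_d$, there is a chart $F$ with $F\prec F\circ\phi$.
\end{prop}

\begin{proof}
Let $X$ be the chart given by Lemma \ref{lem:chart} for our $\eta$. Put $F=M^dX$ and $Y=X\circ\phi$. At every point the derivative of $YF^{-1}$ has the form $(I+E)A(I+E')$, with $A=M^{-d}\phi$ and $\|E\|,\|E'\|\le2\eta$. Reordering the coordinates of a chart does not affect the relation $\prec$. So we may reorder those of $Y$ and of $F$ as in Lemma \ref{lem:pivot}. Define
\[
X_k=(Y_1,\dots,Y_k,F_{k+1},\dots,F_d),\qquad0\le k\le d.
\]
The Jacobian determinant of $X_kF^{-1}$ is the leading $k\times k$ minor $\Delta_k$ of $D(YF^{-1})$, with $\Delta_0=1$.

Assume that $X_{k-1}$ is a chart, as is true for $k=1$. Then $X_kX_{k-1}^{-1}$ changes only the $k$th coordinate, replacing it by $u=Y_kX_{k-1}^{-1}$. By Cramer's rule,
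\[
|\partial_ku|=\frac{|\Delta_k|}{|\Delta_{k-1}|}\ge\frac{\mu_k}{4\mu_{k-1}}\ge\frac1{4CM^d\|\phi^{-1}\|}\ge1.
\]
For $i>k$, the derivative $\partial_iu$ is, up to sign, a $k\times k$ minor divided by $\Delta_{k-1}$. So $|\partial_iu|\le2C|\partial_ku|$. For $i<k$ it is, up to sign, a $(k-1)\times(k-1)$ minor divided by $\Delta_{k-1}$. So $|\partial_iu|\le2C\le2C|\partial_ku|$. All these derivatives are bounded, and hence $X_k$ is a chart.

The same estimates hold for the charts $M^{k-1}X_{k-1}$ and $M^{k-1}X_k$. Lemma \ref{lem:step} gives $M^{k-1}X_{k-1}\prec M^kX_k$. By transitivity, $F=X_0\prec M^dX_d=F\circ\phi$.
\end{proof}

\subsection{The limiting tiling}

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
Let $B$ be a homeomorphism witnessing $F\prec F\circ\phi$, and put $f=\phi B$ and $\xi=B-\id$. Then
\begin{equation}\label{eq:f}
f(\Sigma_F)\subset\Sigma_F,\qquad|F(fx)-F(fx')|\ge2\,|F(x)-F(x')|.
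\end{equation}
Since $\xi$ is bounded, the limit
\[
h=\lim_{n\to\infty}\phi^{-n}f^n=\id+\sum_{n\ge0}\phi^{-n}\,\xi\circ f^n
\]
exists uniformly, $h-\id$ is bounded, and $hf=\phi h$. If $h(x)=h(x')$, then $h(f^nx)=h(f^nx')$ for all $n$, so $f^nx-f^nx'$ stays bounded. By \eqref{eq:f} this forces $x=x'$. A continuous injection at bounded distance from the identity is proper, and it is onto by Brouwer's theorem. So $h$ is a homeomorphism. Put $H=hF^{-1}$, and
\[
x_n=F^{-1}(n),\qquad C_n=F^{-1}(n+[0,1]^d),\qquad t_n=h(C_n)\qquad(n\in\Z^d).
\]
Let $\delta$ bound $|\xi|$, $|h-\id|$ and the diameters of the cells $C_n$.

If $x\approx_Ry$ with $R$ large, then $\xi(x)=\xi(y)$, and $fx\approx_{2(R-\delta)-R_1}fy$ by \eqref{eq:psa}. Hence there is an $R_2$ such that, for $R\ge R_2$,
\begin{equation}\label{eq:grow}
x\approx_Ry\quad\Longrightarrow\quad\xi(x)=\xi(y),\quad fy-fx=\phi(y-x),\quad fx\approx_{R+2\delta}fy.
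\end{equation}
By induction, $x\approx_{R_2}y$ implies $\xi(f^nx)=\xi(f^ny)$ for all $n$. So $h-\id$ is local, with radius $R_2$.

Fix $R\ge R_2+2\delta$ so large that \eqref{eq:chart} holds for $F$ with $r=\delta$. Label $t_n$ by the $\approx_R$-class of $x_n$. Each such class is contained in the discrete set $F^{-1}(\Z^d)$ and meets a fixed compact set, so there are finitely many labels. If $x_n\approx_Rx_{n'}$ and $v=x_{n'}-x_n$, then $C_{n'}=C_n+v$ and $t_{n'}=t_n+v$. Thus the $t_n$ form a tiling $T'$ with finitely many prototiles. It is locally derivable from $T$, because $F\bmod\Z^d$ and $h-\id$ are local, and it has finite local complexity. Conversely, the label and position of $t_n$ determine $x_n$ and the patch $[B_R(x_n)]^T$, and $t_n\subset B_{2\delta}(x_n)$. So $T$ and $T'$ are MLD.

By \eqref{eq:f}, the interior of each cell misses $f(\Sigma_F)$, so $f(C_n)$ is a union of cells. Hence $\phi t_n=h(f(C_n))$ is a union of tiles of $T'$. Suppose that $t_n$ and $t_{n'}=t_n+v$ have the same label, and let $t_l$ meet $\phi t_n$. Then $C_l$ contains $f(x)$ for some $x\in C_n$. Since $x\approx_{R-\delta}x+v$, \eqref{eq:grow} gives $f(x)\approx_{R+\delta}f(x)+\phi v$. Therefore $x_l\approx_Rx_l+\phi v$, and $t_l+\phi v$ is a tile of $T'$ with the same label as $t_l$. By symmetry,
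\[
[\phi t_{n'}]^{T'}=[\phi t_n]^{T'}+\phi v.
\]
So $T'$ is self-affine and forces the border. If $T$ is repetitive then so is $T'$. High inflations of any tile contain large balls, and hence tiles of every type, so the substitution is primitive.
\end{proof}

\appendix
\section{Examples}\label{sec:examples}

\subsection{Collaring cannot be omitted}\label{ex:rows}
We use a variation on the product of two Fibonacci substitutions, of the kind surveyed in \cite{Primer}. Let $\tau$ be the golden mean. The prototiles are the four rectangles with side lengths in $\{1,\tau\}$, and $A$ is the $\tau\times\tau$ square. Take $\lambda=\tau^n$ with $n$ large, so that $\lambda$ and $\lambda\tau$ are combinations of $1$ and $\tau$ with large positive integer coefficients. Cut $\lambda p$ into horizontal rows of heights $1$ and $\tau$, in an order depending only on the height of $p$. Cut each row into prototiles, in an order that may vary from row to row. We arrange that $\omega(A)$ contains
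\begin{enumerate}[(i)]
\item for each prototile $p$, a row beginning with $p$ between two rows beginning with $A$;
\item a row beginning with $A,A$, directly below a row beginning with the $1\times\tau$ rectangle followed by $A$;
\item a copy of $A$ away from the boundary.
\end{enumerate}
The substitution is primitive, and iterating it about the copy in (iii) produces a self-similar tiling $T$ made of infinite horizontal rows.

The corners of the tiles in $\omega^m(A)$ are sums $\sum_i\lambda^id_i$, with the $d_i$ in a fixed finite subset of $\Z[\tau]^2$. The Galois conjugate of $\lambda$ has modulus less than one, so these sums have uniformly bounded conjugates. Only finitely many of their differences lie in any given ball, and so $T$ has finite local complexity.

By (i), the point at position $x$ on the top of $A$ is identified with position $x$ on the bottom. By (ii), the latter is identified with position $x+1\bmod\tau$ on the top. As $\tau$ is irrational, every point on a horizontal side of $A$ has an infinite class. By (i), the same holds on the horizontal sides of every prototile. The graphs in a recurrent pair in the sense of \cite{FWW}, quasi-dual or not, meet the prototile boundaries in a finite $T$-consistent set. So they miss every horizontal line between two rows, and they cannot bound a tiling. The conjecture of \cite{FWW} thus fails if the labels may not be refined.

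\subsection{A convex tiling whose dual is not self-affine}\label{ex:convex}
Draw the lines $x\in\Z$, $y\in\Z$ and $x\pm y\in3\Z$. The diagonal lines do not enter the unit squares $[1,2]\times[0,1]+3\Z^2$. In each of these squares draw the concentric square of side $\frac12$, the four segments joining corresponding corners, and the horizontal midline of the small square. Label the resulting tiles by their $3\Z^2$-orbits.

All vertices lie in $\frac14\Z^2$, and all edges are horizontal, vertical or diagonal. Multiplication by $12$ therefore maps $\partial T$ into the lines through $3\Z^2$ in these directions, which belong to $\partial T$. So $T$ is a primitive, repetitive self-similar tiling. Its tiles are convex, its vertices are the natural ones, and two tiles share at most one edge.

The trapezoids to the left and right of each small square have five edges, and every other tile has at most four. Each of these trapezoids lies in a unit square whose boundary consists of only four edges. So five disjoint chains cannot lead far away from it. By Corollary \ref{cor:dual}, the dual of $T$ has no self-affine realization. This contradicts \cite[Theorem 6.9]{FWW}. The proof given there assumes that distinct straight segments leaving a convex subtile pass through distinct subtiles, and this can fail.

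\subsection{A power of the expansion is needed}\label{ex:power}
Let $T$ be the tiling by unit squares and let $\phi$ be multiplication by $1+i$. Then $T$ is pseudo-self-affine. Suppose the conclusion of Theorem \ref{thm:cubes} held with $N=1$. Then $f=H^{-1}\phi H$ maps the square grid injectively into itself, taking vertices to vertices.

Since $T'$ is locally derivable from $T$, it is $\Z^2$-periodic. Through $H$, the group $\Z^2$ acts freely on the grid by graph automorphisms. The subgroup $4\Z^2$ acts by translations, say by $v\mapsto\rho v$ with $\rho$ linear and invertible. Let $\Lambda=\rho(4\Z^2)$, of index $m$ in $\Z^2$, and let $A=\rho\phi\rho^{-1}$. Then $f(n+v)=f(n)+Av$ for $n\in\Z^2$ and $v\in\Lambda$. Thus the average of $f(n+e_j)-f(n)$ over $n\in\Z^2/\Lambda$ is $Ae_j$. The images of the $2m$ edges modulo $\Lambda$ therefore have total length at least $m\sum_{i,j}|A_{ij}|$.

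The matrix $A$ has trace $2$ and determinant $2$. Hence $A_{11}A_{22}\le1$ and $|A_{12}A_{21}|\ge1$, so the total length is at least $4m$. The images use no edge twice modulo $A\Lambda$, and there are exactly $4m$ edges modulo $A\Lambda$. So $f$ maps the grid onto itself, and $\phi$ takes each tile of $T'$ to a single tile. This is impossible, since $\phi$ doubles areas and there are finitely many prototiles.

\end{document}
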